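# A short proof of global well-posedness for the logarithmically regularized 2D Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radke recently proved that the logarithmically regularized 2D Euler equations are globally well posed in $\dot H^1\cap\dot H^{-1}$ for every $\gamma>1/2$. His proof rests on a Vishik-type transport theorem in Besov spaces. We give a direct proof that uses neither this theorem nor Besov spaces. It needs only a high/low splitting of the initial vorticity and the Cauchy–Schwarz inequality. For $1/2<\gamma<3/2$, the same computation improves the known double-exponential bound on the $H^1$ norm to $\exp(Ct^{2/(2\gamma-1)})$ for large $t$.

## 1. Introduction

Write $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and $m(r)=\ln^{-\gamma}(e+r)$. Let $T_\gamma$ be the Fourier multiplier with symbol $m(|\xi|)$. On $\mathbb R^2$ we consider

$$
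\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=B\omega:=\nabla^\perp(-\Delta)^{-1}T_\gamma\,\omega,\qquad \omega(0)=\omega_0. \tag{E}
$$

**Theorem 1** (Radke [R]). *Let $\gamma>1/2$ and $\omega_0\in\dot H^1\cap\dot H^{-1}(\mathbb R^2)$. Then (E) has a unique solution $\omega\in C([0,\infty);\dot H^1\cap\dot H^{-1})$.*

### Previous results

Chae and Wu [CW] proved local well-posedness at this borderline regularity for $\gamma>1/2$. Dong and Li [DL] proved global well-posedness for $\gamma\ge3/2$. Kwon [K] proved strong ill-posedness for $0<\gamma\le1/2$, so the range in Theorem 1 is sharp.

To my knowledge, Radke's is the only previous proof for $1/2<\gamma<3/2$. He bounds $\|\nabla u\|_\infty$ by the $L^2\cap B^0_{\infty,2}$ norm of $\omega$, and then uses the transport theorem

$$
\|\omega(t)\|_{B^0_{\infty,2}}\le C\|\omega_0\|_{B^0_{\infty,2}}\Big(1+\int_0^t\|\nabla u\|_\infty\,ds\Big).
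$$

Estimates of this kind are due to Vishik [V] and Hmidi–Keraani [HK], and this one carries the difficulty. To prove it, Radke transports each Littlewood–Paley block of $\omega_0$ and decomposes the result a second time. He establishes off-diagonal decay in both directions, one of them by an integration by parts in Lagrangian coordinates, and sums with Young's inequality. The resulting bound on $\|\omega(t)\|_{H^1}$ is double exponential.

### What is new

We replace that chain of estimates by one elementary lemma.

**Lemma 2.** *Let $\gamma>1/2$. Let $\Psi:\mathbb R^2\to\mathbb R^2$ be an area-preserving homeomorphism that is $L$-Lipschitz, with $L\ge1$. Then for all $f\in H^1(\mathbb R^2)$,*

$$
\|\nabla B(f\circ\Psi)\|_\infty\le C_\gamma\,(1+\ln L)\,\|f\|_{H^1}.
$$

To estimate the part of $\nabla B(f\circ\Psi)$ at frequency $N$, we cut $f$ at the same frequency $N$. Because $f\in H^1$, the frequencies above $N$ can be handled by their $L^2$ norm alone, which $\Psi$ does not change. This is what makes the Besov transport theorem unnecessary. The frequencies below $N$ are plane waves, each of which is felt on only about $1+\ln L$ dyadic scales.

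The proof also gives a better growth bound, which is not needed for Theorem 1.

**Theorem 3.** *If $1/2<\gamma<3/2$, the solution in Theorem 1 satisfies*

$$
\|\nabla\omega(t)\|_2\le\|\nabla\omega_0\|_2\,\exp\Big[\big(1+C_\gamma\|\omega_0\|_{H^1}\,t\big)^{\frac{2}{2\gamma-1}}\Big].
$$

The strategy of estimating $\omega_0\circ\Psi$ with a loss that is only logarithmic in $L$ is Vishik's [V], and Radke applied it to (E). Obtaining a logarithm by counting intermediate scales is classical, as in [BKM].

## 2. Standard facts

Throughout, $\gamma>1/2$, and constants depend only on $\gamma$. Put

$$
\|f\|_Y=\|f\|_{\dot H^{-1}}+\|f\|_2,\qquad \|f\|_X=\|f\|_Y+\|\nabla f\|_2 .
$$

Since $\|f\|_2^2\le\|f\|_{\dot H^{-1}}\|\nabla f\|_2$, we have $X=\dot H^1\cap\dot H^{-1}$.

**The velocity.** Because $2\gamma>1$, the integral $\int m(|\xi|)^2(1+|\xi|^2)^{-1}d\xi$ is finite. By Cauchy–Schwarz,

$$
\int m(|\xi|)\,|\hat f(\xi)|\,d\xi\lesssim\|f\|_{H^1}. \tag{1}
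$$

Applying this to $f$ and to $|\nabla|^{-1}f$ shows that $B$ maps $X$ into $C^1_b$, with

$$
\|\nabla Bf\|_\infty\lesssim\|f\|_{H^1},\qquad \|Bf\|_\infty\lesssim\|f\|_Y. \tag{2}
$$

**Characteristics.** Let $v\in C([0,T];C_b^1)$ be divergence free, and set $V(t)=\int_0^t\|\nabla v\|_\infty\,ds$. The inverse $\Psi_t$ of the flow of $v$ preserves area and is $e^{V(t)}$-Lipschitz. For $f\in X$, the unique solution in $C([0,T];X)$ of $\partial_t\theta+v\cdot\nabla\theta=0$, $\theta(0)=f$, is $\theta(t)=f\circ\Psi_t$. It satisfies

$$
\|\nabla\theta(t)\|_2\le e^{V(t)}\|\nabla f\|_2,\qquad \|\theta(t)\|_Y\le\|f\|_Y+\|f\|_2\int_0^t\|v\|_\infty\,ds. \tag{3}
$$

**Local theory** ([CW], [DL]). For $\omega_0\in X$, (E) has a solution in $C([0,T];X)$ with $T=c/(1+\|\omega_0\|_X)$. Solutions in this class are unique on any time interval.

Radke's proof starts from the same local theory. For completeness, the appendix proves it, together with (3).

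## 3. Proof of Lemma 2

Let $N$ range over $1,2,4,\dots$. Note that $m$ is decreasing and that $\sum_N m(N)^2<\infty$.

**The kernels.** Fix $0\le\varphi\in C_c^\infty(\{1/2<|\xi|<2\})$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\sigma$ be the matrix symbol of $\nabla B$, and define $K_N$ by $\hat K_N(\xi)=\sigma(\xi)\varphi(\xi/N)$. The remainder $\sigma-\sum_N\hat K_N$ is bounded and supported in the unit disc. Hence, for $g\in L^2$,

$$
\|\nabla Bg\|_\infty\le C\|g\|_2+\sum_N\|K_N*g\|_\infty. \tag{4}
$$

The entries of $\sigma$ are $\pm\xi_i\xi_j|\xi|^{-2}m(|\xi|)$. Since $|m^{(k)}(r)|\le C_k\,r^{-k}m(r)$ and $m(N/2)\lesssim m(N)$, the functions $\sigma(N\,\cdot)\varphi/m(N)$ are bounded in $C^4$, and their supports lie in a fixed annulus. Therefore

$$
|K_N(y)|\lesssim \frac{m(N)\,N^2}{(1+N|y|)^4},\qquad \int K_N=0. \tag{5}
$$

**The splitting.** Take $g=f\circ\Psi$, so that $\|g\|_2=\|f\|_2$. Let $f_{>N}$ be the function with Fourier transform $\mathbf 1_{\{|\xi|>N\}}\hat f$. By Fourier inversion,

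$$
g=f_{>N}\circ\Psi+\int_{|\xi|\le N}\hat f(\xi)\,e^{2\pi i\xi\cdot\Psi}\,d\xi .
$$

For the first term, Cauchy–Schwarz and preservation of area give

$$
\|K_N*(f_{>N}\circ\Psi)\|_\infty\le\|K_N\|_2\,\|f_{>N}\|_2\lesssim m(N)\,N\|f_{>N}\|_2 .
$$

For the second term, $e^{2\pi i\xi\cdot\Psi}$ has modulus one and is $2\pi L|\xi|$-Lipschitz. Since $\int K_N=0$, (5) gives

$$
\|K_N*e^{2\pi i\xi\cdot\Psi}\|_\infty\le\int|K_N(y)|\min\big(2,\,2\pi L|\xi||y|\big)\,dy\lesssim m(N)\min\Big(1,\frac{L|\xi|}{N}\Big).
$$

Inserting both bounds in (4), we obtain

$$
\|\nabla Bg\|_\infty\lesssim\|f\|_2+\underbrace{\sum_N m(N)\,N\|f_{>N}\|_2}_{\mathrm I}+\underbrace{\int|\hat f(\xi)|\sum_{N\ge|\xi|}m(N)\min\Big(1,\frac{L|\xi|}N\Big)d\xi}_{\mathrm{II}} . \tag{6}
$$

**The two sums.** By Cauchy–Schwarz and Plancherel,

$$
\mathrm I^2\lesssim\sum_N N^2\|f_{>N}\|_2^2=\int|\hat f(\xi)|^2\sum_{N<|\xi|}N^2\,d\xi\lesssim\|\nabla f\|_2^2 .
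$$

Since $m$ is decreasing, the inner sum in $\mathrm{II}$ is at most

$$
m(|\xi|)\sum_{i\ge0}\min(1,2^{-i}L)\le m(|\xi|)\,(3+\log_2L).
$$

So (1) gives $\mathrm{II}\lesssim(1+\ln L)\|f\|_{H^1}$. ∎

## 4. Proof of Theorem 1

Let $\omega\in C([0,T^*);X)$ be the unique maximal solution. By (2), $u\in C([0,T^*);C^1_b)$. Set $V(t)=\int_0^t\|\nabla u\|_\infty\,ds$. Then $\omega(t)=\omega_0\circ\Psi_t$, where $\Psi_t$ preserves area and is $e^{V(t)}$-Lipschitz. Lemma 2 gives

$$
V'(t)\le C\|\omega_0\|_{H^1}\big(1+V(t)\big),\qquad\text{so}\qquad 1+V(t)\le e^{C\|\omega_0\|_{H^1}t}.
$$

By (3), (2) and Grönwall's inequality,

$$
\|\nabla\omega(t)\|_2\le e^{V(t)}\|\nabla\omega_0\|_2,\qquad \|\omega(t)\|_Y\le e^{C\|\omega_0\|_2t}\|\omega_0\|_Y .
$$

If $T^*$ were finite, $\|\omega(t)\|_X$ would be bounded on $[0,T^*)$. The local theory would then extend $\omega$ past $T^*$. Hence $T^*=\infty$. ∎

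## 5. Proof of Theorem 3

We estimate the term $\mathrm{II}$ in (6) more carefully. Let $N_\xi$ be the least $N\in\{1,2,4,\dots\}$ with $N\ge|\xi|$. Writing $N=2^iN_\xi$ gives

$$
\mathrm{II}\le\sum_{i\ge0}\min(1,2^{-i}L)\int m(2^iN_\xi)\,|\hat f(\xi)|\,d\xi .
$$

The integral of $(1+|\xi|^2)^{-1}$ over $\{\xi:N_\xi=2^k\}$ is bounded uniformly in $k\ge0$. So by Cauchy–Schwarz,

$$
\int m(2^iN_\xi)\,|\hat f(\xi)|\,d\xi\lesssim\Big(\sum_{k\ge0}m(2^{i+k})^2\Big)^{1/2}\|f\|_{H^1}\lesssim(1+i)^{\frac12-\gamma}\|f\|_{H^1}.
$$

For $1/2<\gamma<3/2$,

$$
\sum_{i\ge0}(1+i)^{\frac12-\gamma}\min(1,2^{-i}L)\le 2+\sum_{0\le i\le\log_2L}(1+i)^{\frac12-\gamma}\lesssim(1+\ln L)^{\frac32-\gamma}.
$$

Thus Lemma 2 holds with $(1+\ln L)^{3/2-\gamma}$ in place of $1+\ln L$. In Section 4 we now get

$$
V'\le C\|\omega_0\|_{H^1}(1+V)^{\frac32-\gamma},\qquad\text{so}\qquad (1+V(t))^{\gamma-\frac12}\le1+C\|\omega_0\|_{H^1}t .
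$$

The first bound in (3) finishes the proof. ∎

## Appendix. Characteristics and local theory

This material is standard. The difference estimate (7) is essentially the one in [DL].

**Characteristics.** For $f\in C_c^\infty$, the function $\theta=f\circ\Psi_t$ is a compactly supported $C^1$ solution of the transport equation. The chain rule and preservation of area give

$$
\|\theta(t)\|_2=\|f\|_2,\qquad \|\nabla\theta(t)\|_2\le e^{V(t)}\|\nabla f\|_2 .
$$

By density, for every $f\in H^1$ the function $f\circ\Psi_t$ is a solution in $C([0,T];H^1)$ with the same bounds. If $f\in X$, the identity $\theta(t)=f-\operatorname{div}\int_0^tv\theta\,ds$ gives continuity in $\dot H^{-1}$ and the second bound in (3).

Any solution in $C([0,T];H^1)$ lies in $C^1([0,T];L^2)$. The $L^2$ energy identity therefore applies and gives uniqueness.

**A difference estimate.** Let $\theta_1,\theta_2$ be the transports of $\omega_0$ by two such fields $v_1,v_2$. Put $\delta=\theta_1-\theta_2$ and $w=v_1-v_2$. Then

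$$
\partial_t\delta=-v_1\cdot\nabla\delta-w\cdot\nabla\theta_2=-\operatorname{div}(v_1\delta+w\theta_2).
$$

Use the first form for the $L^2$ energy estimate and the second for the $\dot H^{-1}$ norm. Adding the results gives

$$
\|\delta(t)\|_Y\le\int_0^t\big(\|v_1\|_\infty\|\delta\|_Y+\|\theta_2\|_X\|w\|_\infty\big)\,ds. \tag{7}
$$

**Uniqueness for (E).** If $\theta_1,\theta_2$ both solve (E), then $\|w\|_\infty\lesssim\|\delta\|_Y$ by (2). So (7) and Grönwall's inequality give $\delta=0$.

**Local existence for (E).** Let $M=1+\|\omega_0\|_X$ and $T=c/M$, with $c$ small. Set $\omega^0(t)=\omega_0$, and let $\omega^{n+1}\in C([0,T];X)$ be the transport of $\omega_0$ by $B\omega^n$.

If $\|\omega^n\|_X\le2M$ on $[0,T]$, then (2) and (3) give $\|\omega^{n+1}\|_X\le Me^{CMT}\le2M$. So this bound holds for every $n$. By (7), the numbers $d_n=\sup_{[0,T]}\|\omega^{n+1}-\omega^n\|_Y$ satisfy $d_n\le CMT(d_n+d_{n-1})$, and hence $d_n\le d_{n-1}/2$. Thus $\omega^n$ converges to some $\omega$ in $C([0,T];Y)$.

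Splitting the integral in (1) at $|\xi|=\lambda$ gives

$$
\|\nabla Bf\|_\infty\lesssim\lambda\|f\|_2+\varepsilon(\lambda)\|f\|_{H^1},\qquad \varepsilon(\lambda)\to0\ \text{ as }\lambda\to\infty .
$$

Together with (2) and the bound $\|\omega^n\|_X\le 2M$, this shows that $B\omega^n$ is Cauchy in $C([0,T];C^1_b)$. Its limit is $B\omega$.

Let $\theta\in C([0,T];X)$ be the transport of $\omega_0$ by $B\omega$. Applying (7) with $\theta_1=\theta$ and $\theta_2=\omega^{n+1}$ shows that $\omega^{n+1}\to\theta$ in $C([0,T];Y)$. Therefore $\omega=\theta$ lies in $C([0,T];X)$ and solves (E). ∎
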